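\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{{\mathbb S^{d-1}}}
\newcommand{\V}{\mathcal V}
\newcommand{\Mq}{\mathcal M_q}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Wm}{\dot W^{-1,\infty}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong endpoint bounds for rough singular integrals]{Strong endpoint Sobolev bounds\\ for rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

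\begin{abstract}
Moen and P\'erez found the kernels for which a rough singular integral obeys $|T_\Omega f|\le C I_1(|\nabla f|)$. This bound is equivalent to the weakest case, $s=\infty$, of the inequality
\[
\|T_\Omega f\|_{L^{\frac d{d-1},s}(\mu)}\le C\int_{\R^d}|\nabla f|\,(M\mu)^{\frac{d-1}{d}},
\]
where $\mu$ is an arbitrary measure. We prove the inequality for every $1\le s\le\infty$ and every mean-zero $\Omega\in L^{d-1,s}(\Sp)$, $d\ge3$, and show that no larger rearrangement-invariant space will do. In the plane, the optimal space for $s=1$ is $L\log L$. These results come from a characterization of all sublinear operators that satisfy the inequality. We also show that in every dimension, every mean-zero $\Omega\in L^1(\Sp)$ gives a bounded operator $\dot W^{1,p}\to L^{p^*,p}$ for $1\le p<d$. This extends the planar Sobolev bounds of Moen and P\'erez to all dimensions and includes the strong endpoint $p=1$. All of the bounds hold for the total variation of the truncated integrals.
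\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $d'=\frac d{d-1}$. Every $f\in C_c^\infty(\R^d)$ is controlled by the Riesz potential of its gradient:
\begin{equation}\label{subrep}
|f(x)|\le c_d\,I_1(|\nabla f|)(x),\qquad I_1g(x)=\int_{\R^d}\frac{g(y)}{|x-y|^{d-1}}\dd y.
\end{equation}
This estimate is one instance of a Sobolev inequality for measures. For a locally finite Borel measure $\mu$ and $1<q\le d'$, put
\[
\Mq\mu(y)=\sup_{B\ni y}\frac{\mu(B)^{1/q}}{r(B)^{d-1}},
\]
where $B$ is an open ball of radius $r(B)$. Thus $\mathcal M_{d'}\mu\simeq(M\mu)^{1/d'}$, with $M$ the Hardy--Littlewood maximal operator. Given $1\le s\le\infty$, we say that an operator $T$ \emph{satisfies} $(\mathrm S_{q,s})$ if
\begin{equation}\label{S}
\|Tf\|_{L^{q,s}(\mu)}\le C\int_{\R^d}|\nabla f|\,\Mq\mu\dd y
\end{equation}
for all $f\in C_c^\infty(\R^d)$ and all locally finite Borel measures $\mu$. The property becomes stronger as $s$ decreases, and $s=q$ is the strong type inequality.

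Bortz, Moen, Olivo, P\'erez and Rela \cite[Cor.~2.12]{BMOPR} showed that the identity satisfies $(\mathrm S_{q,1})$. This contains Alvino's inequality \cite{Alvino} when $\mu$ is Lebesgue measure, and \eqref{subrep} when $\mu=\delta_x$. For any $T$ and any $q,s$, the choice $\mu=\delta_x$ in \eqref{S} gives
\begin{equation}\label{ptwise}
|Tf(x)|\le A\,I_1(|\nabla f|)(x),\qquad f\in C_c^\infty(\R^d),\ x\in\R^d.
\end{equation}
Hoang, Moen and P\'erez \cite[Thm.~1.2]{HMP2} proved that \eqref{ptwise} is equivalent to the weak type property $(\mathrm S_{d',\infty})$. For the identity, Maz'ya's truncation method turns weak type into strong type, but that method does not apply to nonlocal operators. The closest strong type result is due to Hu, Yang and Yuan \cite[Cor.~1.3]{HYY}. Their estimate for Riesz potentials of curl-free fields, taken at order one, says that the Riesz transforms satisfy $(\mathrm S_{d',1})$.

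This paper concerns operators with no smoothness in the kernel. Let $\sigma$ be surface measure on $\Sp$, let $\Omega\in L^1(\Sp)$ have mean zero, and write $y'=y/|y|$. Set
\[
T^\ep_\Omega f(x)=\int_{|y|>\ep}\frac{\Omega(y')}{|y|^d}f(x-y)\dd y,\qquad
M_\Omega f(x)=\sup_{r>0}\Big|\fint_{B(0,r)}\Omega(y')f(x-y)\dd y\Big|,
\]
$T_\Omega f=\lim_{\ep\to0}T_\Omega^\ep f$, and $T^\star_\Omega f=\sup_{\ep>0}|T^\ep_\Omega f|$. The bound \eqref{ptwise} for $T_\Omega^\star$ was first obtained in \cite{HMP}, for $\Omega\in L^{d,\infty}(\Sp)$. Moen and P\'erez then found the exact condition, in terms of the norm
\[
\|\Omega\|_{\Wm}=\sup\Big\{\Big|\int_\Sp\Omega\vp\dd\sigma\Big|:\ \vp\in C^\infty(\Sp),\ \|\nabla_\Sp\vp\|_{L^1(\Sp)}\le1\Big\}.
\]

\begin{theorem}[{\cite[Thms.~1.2, 1.4 and 1.8]{MP}}]\label{thm:MP}
Let $\Omega\in L^1(\Sp)$ have mean zero. Then $T_\Omega$ satisfies \eqref{ptwise} if and only if $\|\Omega\|_{\Wm}<\infty$. This is always the case when $d=2$. When $d\ge3$ it is the case if $\Omega\in L^{d-1,\infty}(\Sp)$, and the exponent $d-1$ cannot be lowered.
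\end{theorem}

\subsection*{Main results}
We extend Theorem~\ref{thm:MP} from $s=\infty$ to the whole range $1\le s\le\infty$. We work with the total variation of the function $\ep\mapsto T_\Omega^\ep f(x)$, which is
\[
\V_\Omega f(x)=\int_0^\infty\Big|\int_\Sp\Omega(\theta)f(x-t\theta)\dd\sigma(\theta)\Big|\frac{\dd t}t.
\]
In polar coordinates one sees that
\begin{equation}\label{dominate}
|T_\Omega f|\le T_\Omega^\star f\le\V_\Omega f,\qquad M_\Omega f\le|B(0,1)|^{-1}\V_\Omega f,
\end{equation}
so each upper bound for $\V_\Omega$ applies to the other three operators.

Let $\Omega^*$ be the decreasing rearrangement of $|\Omega|$ and $\Omega^{**}(t)=\frac1t\int_0^t\Omega^*$. We denote by $L^{(d-1,s)}(\Sp)$ the space with norm
\[
\|\Omega\|_{(d-1,s)}=\big\|t^{\frac1{d-1}}\Omega^{**}(t)\big\|_{L^s((0,1),\frac{\dd t}t)}.
\]
For $d\ge3$ this is the Lorentz space $L^{d-1,s}(\Sp)$. For $d=2$ it is $L^1$ when $s=\infty$ and $L\log L$ when $s=1$.

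\begin{theorem}\label{thm:main}
Let $d\ge2$, $1<q\le d'$ and $1\le s\le\infty$. If $\Omega\in L^{(d-1,s)}(\Sp)$ has mean zero, then
\begin{equation}\label{mainineq}
\|\V_\Omega f\|_{L^{q,s}(\mu)}\le C_{d,q,s}\|\Omega\|_{(d-1,s)}\int_{\R^d}|\nabla f|\,\Mq\mu\dd y
\end{equation}
for all $f\in C_c^\infty(\R^d)$ and all locally finite Borel measures $\mu$.

The space is optimal. Let $h\in L^1(\Sp)\setminus L^{(d-1,s)}(\Sp)$, let $h^\sharp$ be the symmetric decreasing rearrangement of $|h|$ about a pole, and let $\Omega=h^\sharp-\fint_\Sp h^\sharp$. Then neither $T_\Omega$ nor $M_\Omega$ satisfies $(\mathrm S_{q,s})$.
\end{theorem}

\begin{remark}
With $s=\infty$ and $\mu=\delta_x$, \eqref{mainineq} gives the sufficient conditions of Theorem~\ref{thm:MP}. For $\Omega\in L^r(\Sp)$ with $r>d-1$ we may take $s=1$, which improves the target $L^{d',\infty}(\mu)$ given by \cite{MP,HMP2} to $L^{d',1}(\mu)$. No improvement follows from \eqref{ptwise} alone. Indeed, for $d\ge3$ the kernel built from $h(\theta)=|\theta-e_d|^{-1}$ satisfies \eqref{ptwise} and fails $(\mathrm S_{q,s})$ for every $s<\infty$.
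\end{remark}

The next theorem identifies exactly what has to be added to the pointwise bound. For a ball $B=B(x_0,r)$, an operator $T$, and $k\ge1$, let
\[
R_k=\{x:2^kr\le|x-x_0|<2^{k+1}r\},\qquad \tau_k(f,B)=(2^kr)^{d-1}\sup_{x\in R_k}|Tf(x)|.
\]

\begin{theorem}\label{thm:char}
Let $d\ge2$ and $1\le s\le\infty$. Let $T$ be a sublinear operator that maps $C_c^\infty(\R^d)$ to everywhere defined Borel functions. The following are equivalent:
\begin{enumerate}
\item $T$ satisfies $(\mathrm S_{q,s})$ for some $q\in(1,d']$;
\item $T$ satisfies $(\mathrm S_{q,s})$ for every $q\in(1,d']$;
\item there is a constant $A$ such that \eqref{ptwise} holds and, for every ball $B$ and every $f\in C_c^\infty(B)$,
\begin{equation}\label{tail}
\big\|(\tau_k(f,B))_{k\ge1}\big\|_{\ell^s}\le A\big(\|\nabla f\|_{L^1}+r(B)^{d-1}\|f\|_{L^\infty}\big).
\end{equation}
\end{enumerate}
The best constants in \eqref{S} and in (3) are comparable, up to factors depending only on $d,q,s$.
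\end{theorem}

For $s=\infty$, \eqref{tail} follows from \eqref{ptwise}, and we recover the equivalence from \cite{HMP2}. Condition \eqref{tail} holds with $s=1$ whenever $|Tf(x)|\le C\|f\|_{L^1}|x-x_0|^{-d}$ outside $2B$. For example, $M$ satisfies \eqref{ptwise} by \cite{HMP}, and therefore satisfies $(\mathrm S_{q,1})$.

Together, Theorems~\ref{thm:MP} and~\ref{thm:char} show that $T_\Omega$ satisfies $(\mathrm S_{q,s})$ if and only if $\|\Omega\|_{\Wm}<\infty$ and \eqref{tail} holds. We next give conditions on the sphere. Write $D(\xi,\rho)=\{\theta\in\Sp:|\theta-\xi|<\rho\}$. For $k\ge0$ define
\[
m_k(\Omega)=2^{k(d-2)}\sup_{\xi\in\Sp}\int_{D(\xi,2^{-k})}|\Omega|\dd\sigma,\qquad
\omega_k(\Omega)=\sup_\vp\Big|\int_\Sp\Omega\vp\dd\sigma\Big|.
\]
The last supremum is over all smooth $\vp$ that are supported in some cap $D(\xi,2^{-k})$ and satisfy $\|\nabla_\Sp\vp\|_{L^1}+2^{-k(d-2)}\|\vp\|_{L^\infty}\le1$. Clearly
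\begin{equation}\label{omegam}
\omega_k(\Omega)\le\min\{m_k(\Omega),\|\Omega\|_{\Wm}\}.
\end{equation}

\begin{theorem}\label{thm:kernel}
Let $d\ge2$, $1<q\le d'$, $1\le s\le\infty$, and let $\Omega\in L^1(\Sp)$ have mean zero.
\begin{enumerate}
\item If $A_0=\|\Omega\|_{\Wm}+\|(\omega_k(\Omega))_k\|_{\ell^s}<\infty$, then $\V_\Omega$ satisfies $(\mathrm S_{q,s})$ with constant $C_{d,q,s}A_0$.
\item Suppose $\Omega$ is real and bounded below. Then each of $T_\Omega$, $T^\star_\Omega$, $M_\Omega$, $\V_\Omega$ satisfies $(\mathrm S_{q,s})$ if and only if $(m_k(\Omega))_k\in\ell^s$.
\item If $\|\Omega\|_{\Wm}<\infty$ and $w\in A_\infty$, then
\[
\|\V_\Omega f\|_{L^{q,1}(w)}\le C\big(\|\Omega\|_{\Wm}+\|\Omega\|_{L^1}\big)\int_{\R^d}|\nabla f|\,\Mq w\dd y,
\]
where $C$ depends only on $d$, $q$ and the $A_\infty$ constant of $w$.
\end{enumerate}
\end{theorem}

For $s=\infty$ the condition in (1) is that of Theorem~\ref{thm:MP}, by \eqref{omegam}. We do not claim that it is necessary when $s<\infty$ and $\Omega$ is unbounded in both directions; for such kernels the exact condition we have is \eqref{tail}. Part (3) strengthens the conclusion under the unchanged hypothesis of Theorem~\ref{thm:MP}. In particular, it gives $\|T_\Omega^\star f\|_{L^{d',1}(w)}\le C\int|\nabla f|\,w^{1/d'}$ for all $w\in A_1$.

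Finally, we consider kernels that are only integrable, for which $T_\Omega$ may be unbounded on $L^2$ \cite{WZ}. In the plane, Moen and P\'erez \cite[Cors.~1.5 and~1.6]{MP} proved that $T_\Omega$ nevertheless maps $\dot W^{1,p}$ to $L^{p^*}$ for $1<p<2$, with a weak type bound at $p=1$. Here $p^*=\frac{dp}{d-p}$. Their proof rests on a pointwise bound by $I_1$, which fails for general $\Omega\in L^1(\Sp)$ when $d\ge3$. We show that the Sobolev bounds hold anyway, and so do the trace inequalities. Write $[\mu]_\beta=\sup_B\mu(B)/r(B)^\beta$.

\begin{theorem}\label{thm:L1}
Let $d\ge2$, $1\le p<d$, $d-p<\beta\le d$ and $q=\frac{\beta p}{d-p}$. If $\Omega\in L^1(\Sp)$ has mean zero, then
\[
\|\V_\Omega f\|_{L^{q,p}(\mu)}\le C_{d,p,\beta}\,[\mu]_\beta^{1/q}\,\|\Omega\|_{L^1(\Sp)}\|\nabla f\|_{L^p(\R^d)},\qquad f\in C_c^\infty(\R^d).
\]
\end{theorem}

Taking $\mu$ to be Lebesgue measure gives the following.

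\begin{corollary}\label{cor:L1}
Let $d\ge2$, $1\le p<d$, and let $\Omega\in L^1(\Sp)$ have mean zero. Then $T_\Omega$, $T_\Omega^\star$ and $M_\Omega$ extend to bounded operators $\dot W^{1,p}(\R^d)\to L^{p^*,p}(\R^d)\subseteq L^{p^*}(\R^d)$.
\end{corollary}

The proofs have two main ingredients. The first, Proposition~\ref{prop:atoms}, splits a function into atoms whose gradients have $(d-1)$-dimensional growth, with control in a given $A_1$ weight. It combines the boxing argument of Gustin \cite{Gustin} and Meyers--Ziemer \cite{MZ} with a cutting procedure modeled on the surgery lemma for curves of Hernandez and Spector \cite{HS}. An unweighted atomic decomposition of $BV$, with different atoms, is due to Spector, Stockdale and Stolyarov \cite{SSS}. The second ingredient, Lemma~\ref{lem:local}, shows that the potential of such an atom is locally in $L^{q,1}(\mu)$ for an arbitrary measure $\mu$. This lemma uses no cancellation, which is why it applies to rough operators. The estimates of \cite{HYY} are also dyadic, but they use the densities of level sets. The device of testing $\Omega$ against functions on the sphere is taken from \cite{MP}.

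\subsection*{Organization}
Section~\ref{sec:prelim} contains background material. Section~\ref{sec:atoms} proves the two results on atoms. Theorems~\ref{thm:main}, \ref{thm:char} and~\ref{thm:kernel} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:L1} in Section~\ref{sec:L1}.

\section{Preliminaries}\label{sec:prelim}

By sublinearity we may assume that $f$ is real valued. We use the convention $0\cdot\infty=0$. Unless stated otherwise, constants depend only on the dimension and the exponents.

\subsection{Lorentz spaces}
We set $\|g\|_{L^{q,s}(\mu)}=\|t^{1/q}g^*(t)\|_{L^s(\dd t/t)}$, where $g^*$ is the decreasing rearrangement with respect to $\mu$. For $1<q<\infty$ and $1\le s\le\infty$ this is equivalent to a norm with the Fatou property \cite[Ch.~4]{BS}. Hence Minkowski's inequality for sums and integrals, and Fatou's lemma, hold up to constants independent of $\mu$. Also $L^{q,1}(\mu)\subseteq L^{q,s}(\mu)$. H\"older's inequality in the variable $\lambda$ gives
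\begin{equation}\label{interp}
\|g\|_{L^{q,1}(\mu)}=q\int_0^\infty\mu(\{|g|>\lambda\})^{1/q}\dd\lambda\le q\,\|g\|_{L^\infty(\mu)}^{1/q'}\|g\|_{L^1(\mu)}^{1/q}.
\end{equation}

\subsection{The weight $\Mq\mu$}
Let $1<q\le d'$ and $W=\Mq\mu$. In proving \eqref{S} we may assume $\mu\ne0$ and $W\not\equiv\infty$. Then $W$ is positive and lower semicontinuous. The following fact is well known; see \cite{BMOPR}.

\begin{lemma}\label{lem:A1}
For every ball $B$ we have $\fint_BW\le C_d\inf_BW$. In particular, $W$ is locally integrable.
\end{lemma}

\begin{proof}
Let $r=r(B)$, and let $\nu$ be the restriction of $\mu$ to $3B$. A ball $B'$ meeting $B$ lies in $3B$ if $r(B')<r$, and otherwise $B\subseteq3B'$. So $W\le\Mq\nu+3^{d-1}\inf_BW$ on $B$. Since $d'/q\ge1$, Vitali's covering lemma gives
\[
|\{\Mq\nu>\lambda\}|\le C\big(\mu(3B)^{1/q}/\lambda\big)^{d'}.
\]
By Kolmogorov's inequality, $\fint_B\Mq\nu\le Cr^{1-d}\mu(3B)^{1/q}\le C\inf_BW$.
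\end{proof}

For a ball $B$ define
\[
\Lambda(B)=r(B)^{d-1}\inf_BW.
\]
From the definitions and Lemma~\ref{lem:A1},
\begin{equation}\label{Lambda}
\mu(B)^{1/q}\le\Lambda(B),\qquad\Lambda(tB)\le t^{d-1}\Lambda(B)\ \ (t\ge1),\qquad\int_BW\le Cr(B)\Lambda(B).
\end{equation}
If $B$ and $B'$ intersect and have comparable radii, then $\Lambda(B')\le C\Lambda(B)$. Indeed, $B'\subseteq tB$ with $t\le C$, and so $\inf_{B'}W\le C\fint_{tB}W\le C\inf_BW$.

\subsection{Kernels on $\Sp$}

\begin{lemma}\label{lem:sphere}
Let $\Omega\in L^1(\Sp)$ and $1\le s\le\infty$.
\begin{enumerate}
\item If $\Omega$ has mean zero, then $\|\Omega\|_{\Wm}\le C\sup_km_k(\Omega)$.
\item $\|(m_k(\Omega))_k\|_{\ell^s}\le C\|\Omega\|_{(d-1,s)}$. The two sides are comparable if $\Omega$ is nonnegative and symmetric decreasing about a pole.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m=\sup_km_k(\Omega)$. We may assume that the test function $\vp$ has mean zero. If $d=2$, then $\|\vp\|_{L^\infty}\le\|\nabla_{\mathbb S^1}\vp\|_{L^1}$ and $\|\Omega\|_{L^1}\le Cm$, which suffices.

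If $d\ge3$, we use the Meyers--Ziemer theorem \cite{MZ}. It states that $\int|u|\dd\nu\le C[\nu]_{d-2}\|\nabla u\|_{L^1}$ for $u\in C_c^\infty(\R^{d-1})$ and any measure $\nu$ on $\R^{d-1}$. Apply it to $\nu=|\Omega|\sigma$ in finitely many charts, using a partition of unity. This gives
\[
\int_\Sp|\Omega\vp|\dd\sigma\le Cm\big(\|\nabla_\Sp\vp\|_{L^1}+\|\vp\|_{L^1}\big),
\]
and $\|\vp\|_{L^1}\le C\|\nabla_\Sp\vp\|_{L^1}$ by the Poincar\'e inequality.

(2) Let $v_k\simeq2^{-k(d-1)}$ be the measure of a cap of radius $2^{-k}$. Then
\[
m_k(\Omega)\le2^{k(d-2)}\int_0^{v_k}\Omega^*\simeq2^{-k}\,\Omega^{**}(2^{-k(d-1)}),
\]
and the first inequality is an equality in the symmetric decreasing case. Since $\Omega^{**}(t)$ decreases and $t\,\Omega^{**}(t)$ increases, the $\ell^s$ norm of the right side is comparable to $\|\Omega\|_{(d-1,s)}$.
\end{proof}

\section{Atoms}\label{sec:atoms}

An \emph{atom on a ball $B$} is a real function $a\in C_c^\infty(B)$ such that
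\begin{equation}\label{atom}
\|a\|_{L^\infty}\le1,\qquad\int_{B(x,\rho)}|\nabla a|\le\rho^{d-1}\quad\text{for all }x\in\R^d,\ \rho>0.
\end{equation}
In particular, $\|\nabla a\|_{L^1}\le r(B)^{d-1}$. In this section $W=\Mq\mu$ as above. Up to a constant factor, this includes the case $W\equiv1$.

\subsection{The decomposition}

\begin{proposition}\label{prop:atoms}
Let $f\in C_c^\infty(\R^d)$ be real and let $\delta>0$. Then $f=e_\delta+\sum_i\lambda_ia_i$, where the sum is finite, each $a_i$ is an atom on a ball $B_i$, and $e_\delta\in C_c^\infty(\R^d)$. Moreover,
\begin{gather}
|\nabla e_\delta|\le|\nabla f|\,\one_{\{|f|<2\delta\}},\label{error}\\
\sum_i|\lambda_i|\Big(\int|\nabla a_i|\,W+\Lambda(B_i)\Big)\le C_d\int|\nabla f|\,W.\label{cost}
\end{gather}
\end{proposition}

Since $\nabla f=0$ a.e.\ on $\{f=0\}$, \eqref{error} shows that $\nabla e_\delta\to0$ a.e.\ as $\delta\to0$. We first decompose a bounded function, cutting off the places where its gradient is too concentrated. We work from small scales to large ones.

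\begin{lemma}\label{lem:surgery}
Let $u\in C_c^\infty(\R^d)$ with $0\le u\le1$, and let $\mathcal F$ be a finite family of balls covering $\supp u$. Then $u=C_0\sum_ia_i$, where $C_0=C_0(d)$, the sum is finite, $a_i$ is an atom on a ball $B_i$, and
\[
\sum_i\Big(\int|\nabla a_i|\,W+\Lambda(B_i)\Big)\le C\Big(\int|\nabla u|\,W+\sum_{B\in\mathcal F}\Lambda(B)\Big).
\]
\end{lemma}

\begin{proof}
Fix $0\le\phi\in C_c^\infty(B(0,\sqrt d))$ with $\sum_{z\in\Z^d}\phi(\cdot-z)=1$. Let $\mathcal P_j$ be the family of balls $P=B(2^jz,2^j\sqrt d)$, $z\in\Z^d$, and let $\phi_P=\phi(2^{-j}\cdot-z)$. By \eqref{Lambda} there is $C_1=C_1(d)$ such that
\[
\int|\nabla\phi_P|\,W\le C_1\Lambda(P).
\]

\emph{The construction.} Choose $j_0$ so that $2^{j_0}\|\nabla u\|_{L^\infty}\le1$ and $2^{j_0}\le r(B)$ for all $B\in\mathcal F$. Put $v_{j_0}=u$. Given $v_j$, let $\mathcal A_j$ be the finite set of those $P\in\mathcal P_j$ that satisfy at least one of the following conditions:
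\begin{enumerate}[(I)]
\item $\int\phi_P|\nabla v_j|>2C_1r(P)^{d-1}$;
\item $P$ meets a ball $B\in\mathcal F$ with $2^j\le r(B)<2^{j+1}$.
\end{enumerate}
For $P\in\mathcal A_j$ set $b_P=\phi_Pv_j$, and define
\[
v_{j+1}=v_j-\sum_{P\in\mathcal A_j}b_P=v_j\sum_{P\in\mathcal P_j\setminus\mathcal A_j}\phi_P.
\]
Then $0\le v_{j+1}\le v_j\le1$, and $v_{j+1}$ vanishes on the balls $B$ that appear in (II). Hence $v_j=0$ for all large $j$, and $u$ is the finite sum of the functions $b_P$. By the product rule,
\begin{equation}\label{step}
|\nabla v_{j+1}|\le\sum_{P\in\mathcal P_j\setminus\mathcal A_j}\phi_P|\nabla v_j|+\sum_{P\in\mathcal A_j}|\nabla\phi_P|.
\end{equation}

\emph{The growth condition.} We claim that
\begin{equation}\label{growth}
\int_{B(x,2^i)}|\nabla v_j|\le C2^{i(d-1)}\qquad\text{whenever } j\ge j_0 \text{ and } i<j.
\end{equation}
By \eqref{step}, $|\nabla v_{l+1}|\le|\nabla v_l|+C2^{-l}$ for all $l\ge j_0$. Therefore $|\nabla v_j|\le C2^{-j_0}$, which proves \eqref{growth} for $i<j_0$.

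Now let $j_0\le i<j$. The ball $B(x,2^i)$ meets a bounded number of members of $\mathcal P_i$, and (I) fails for those outside $\mathcal A_i$. So \eqref{step} gives $\int_{B(x,2^i)}|\nabla v_{i+1}|\le C2^{i(d-1)}$. Since $|\nabla v_j|\le|\nabla v_{i+1}|+C2^{-i}$, the claim follows.

For $P\in\mathcal A_j$ we have $|\nabla b_P|\le(|\nabla v_j|+C2^{-j})\one_P$. Thus \eqref{growth} gives $\int_{B(x,\rho)}|\nabla b_P|\le C\rho^{d-1}$ for $\rho\le2^{j-1}$. The same bound holds for larger $\rho$, because $P$ is covered by a bounded number of balls of radius $2^{j-1}$. So $b_P/C_0$ is an atom on $P$ for a suitable $C_0\ge1$.

\emph{The weighted estimate.} For $P\in\mathcal A_j$ put $J_P=\int\phi_P|\nabla v_j|\,W$, which is finite. Integrating \eqref{step} against $W$ gives
\[
\int|\nabla v_{j+1}|\,W\le\int|\nabla v_j|\,W-\sum_{P\in\mathcal A_j}J_P+C_1\sum_{P\in\mathcal A_j}\Lambda(P).
\]
Summing in $j$, with the sums below running over all selected balls, we get
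\[
\sum_PJ_P\le\int|\nabla u|\,W+C_1\sum_P\Lambda(P).
\]
If $P$ satisfies (I), then $C_1\Lambda(P)\le J_P/2$. Each $B\in\mathcal F$ accounts for a bounded number of balls $P$ in (II), and these satisfy $\Lambda(P)\le C\Lambda(B)$. Hence
\[
C_1\sum_P\Lambda(P)\le\frac12\sum_PJ_P+C\sum_{B\in\mathcal F}\Lambda(B).
\]
The last two displays bound both $\sum_PJ_P$ and $\sum_P\Lambda(P)$ as required. Finally, $\int|\nabla b_P|\,W\le J_P+C_1\Lambda(P)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:atoms}]
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[2,\infty)$, and $\sum_{k\in\Z}\chi'(\cdot-k)=1$. For instance, let $\chi'$ be a mollification of $\one_{[1/2,3/2]}$. Define
\[
u_k^\pm=\chi(\pm f/\delta-k)\quad(k\ge1),\qquad e_\delta=f-\delta\sum_{k\ge1}(u_k^+-u_k^-).
\]
Only finitely many $u_k^\pm$ are nonzero. The function $\sum_{k\ge1}\big(\chi'(t-k)+\chi'(-t-k)\big)$ takes values in $[0,1]$ and equals $1$ for $|t|\ge2$. This gives \eqref{error}, and also
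\begin{equation}\label{layers}
\delta\sum_{k\ge1}\big(|\nabla u_k^+|+|\nabla u_k^-|\big)\le|\nabla f|.
\end{equation}

We now cover $\supp u_k^+$ by balls; the case of $u_k^-$ is symmetric. By Sard's theorem and the coarea formula, $f$ has a regular value $t\in((k-1)\delta,k\delta)$ such that
\[
\delta\int_{\{f=t\}}W\dd\mathcal H^{d-1}\le\int_{\{(k-1)\delta<f<k\delta\}}|\nabla f|\,W.
\]
The set $E=\{f>t\}$ is open and bounded, and it contains $\supp u_k^+$. By continuity, each point of $E$ is the center of a ball $B$ with $|B\cap E|=|B|/2$. For such a ball, the relative isoperimetric inequality \cite[Ch.~5]{EG} gives $r(B)^{d-1}\le C\mathcal H^{d-1}(B\cap\{f=t\})$. Hence
\[
\Lambda(3B)\le C\int_{B\cap\{f=t\}}W\dd\mathcal H^{d-1}.
\]
By compactness and Vitali's lemma, there are finitely many disjoint balls of this kind whose triples cover $\supp u_k^+$. Let $\mathcal F_k^+$ be the family of these triples. Then
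\[
\delta\sum_{k\ge1}\sum_{B\in\mathcal F_k^+}\Lambda(B)\le C\int|\nabla f|\,W.
\]
Applying Lemma~\ref{lem:surgery} to each pair $(u_k^\pm,\mathcal F_k^\pm)$ and using \eqref{layers} gives \eqref{cost}.
\end{proof}

\subsection{The potential of an atom}
For general $g\ge0$, the potential $I_1g$ satisfies only a weak type estimate. The growth condition in \eqref{atom} improves this locally to a strong one.

\begin{lemma}\label{lem:local}
If $a$ is an atom on $B$, then
\[
\|\one_{2B}\,I_1(|\nabla a|)\|_{L^{q,1}(\mu)}\le C\Big(\int|\nabla a|\,W+\Lambda(B)\Big).
\]
\end{lemma}

\begin{proof}
Let $r=r(B)$, $\dd\nu=|\nabla a|\dd y$ and $J=\int W\dd\nu$. For $x\in2B$,
\[
I_1(|\nabla a|)(x)\le C\sum_{2^j\le6r}2^{j(1-d)}\nu(B(x,2^j)).
\]
There are $3^d$ dyadic grids such that every ball lies in a cube of comparable size from one of them (the one-third trick). So on $2B$ the potential is at most a constant times the sum of a bounded number of functions
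\[
G=\sum_{Q\subseteq Q_0}\alpha_Q\one_Q,\qquad\alpha_Q=\frac{\nu(Q)}{\ell(Q)^{d-1}}.
\]
Here $Q_0$ is a cube that meets $2B$ and has side $\ell(Q_0)\simeq r$, and $Q$ runs over its dyadic subcubes. By \eqref{atom} we have $\alpha_Q\le C$, and by \eqref{Lambda} we have $\mu(Q_0)^{1/q}\le C\Lambda(B)$. Put $W_Q=\mu(Q)^{1/q}\ell(Q)^{1-d}$. Then
\begin{equation}\label{WQ}
\alpha_Q\,\mu(Q)^{1/q}=\nu(Q)W_Q,\qquad W_Q\le CW(y)\quad\text{for }y\in Q.
\end{equation}
Call $Q$ \emph{heavy} if
\[
\frac{\mu(Q)}{\ell(Q)}\ge\frac{\mu(Q')}{\ell(Q')}\qquad\text{for all dyadic $Q'$ with }Q\subseteq Q'\subseteq Q_0,
\]
and \emph{light} otherwise. The cube $Q_0$ is heavy.

\emph{Heavy cubes.} If $Q$ is heavy and $Q\subseteq Q'\subseteq Q_0$, then
\[
W_{Q'}\le\big(\ell(Q)/\ell(Q')\big)^{d-1-1/q}\,W_Q.
\]
The exponent is positive because $q>1$. So the sum of $W_Q$ over any finite set of heavy cubes containing $y$ is at most a constant times the term of the smallest cube. By \eqref{WQ}, it follows that $\sum_{Q\text{ heavy}}W_Q\one_Q\le CW$. Therefore
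\[
\Big\|\sum_{Q\text{ heavy}}\alpha_Q\one_Q\Big\|_{L^{q,1}(\mu)}\le C\sum_{Q\text{ heavy}}\nu(Q)W_Q\le CJ.
\]

\emph{Light cubes.} Let $N(Q)$ be the number of light cubes $Q'$ with $Q\subseteq Q'\subseteq Q_0$. We claim that
\begin{equation}\label{decay}
\mu(Q)\le2^{-N(Q)}\mu(Q_0).
\end{equation}
To see this, set
\[
\tilde\mu(Q)=\ell(Q)\max_{Q\subseteq Q'\subseteq Q_0}\frac{\mu(Q')}{\ell(Q')}\ \ge\ \mu(Q),
\]
so that $\tilde\mu(Q_0)=\mu(Q_0)$. Let $Q\ne Q_0$ have parent $\widehat Q$. If $Q$ is heavy, then $\tilde\mu(Q)=\mu(Q)\le\mu(\widehat Q)\le\tilde\mu(\widehat Q)$. If $Q$ is light, the maximum is attained at a strict ancestor, so $\tilde\mu(Q)=\tilde\mu(\widehat Q)/2$. Induction on the generation proves \eqref{decay}.

For $n\ge1$, let $G_n$ be the part of $G$ that comes from the light cubes with $N(Q)=n$. These cubes are pairwise disjoint, so $G_n\le C$. Summing over them and using \eqref{WQ} and \eqref{decay}, we get
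\[
\int G_n\dd\mu=\sum_Q\nu(Q)W_Q\,\mu(Q)^{1/q'}\le C\big(2^{-n}\mu(Q_0)\big)^{1/q'}J.
\]
Now \eqref{interp} and Young's inequality give
\[
\|G_n\|_{L^{q,1}(\mu)}\le C2^{-\frac n{qq'}}\big(\mu(Q_0)^{1/q}\big)^{1/q'}J^{1/q}\le C2^{-\frac n{qq'}}\big(\Lambda(B)+J\big).
\]
Summing in $n$ completes the proof.
\end{proof}

The two results above reduce \eqref{S} to an estimate for atoms away from their supports.

\begin{proposition}\label{prop:reduce}
Fix $\mu$, $1<q\le d'$ and $1\le s\le\infty$. Suppose that $T$ is sublinear and satisfies \eqref{ptwise}, and that
\begin{equation}\label{far}
\|\one_{\R^d\setminus2B}\,Ta\|_{L^{q,s}(\mu)}\le A\Lambda(B)
\end{equation}
for every ball $B$ and every atom $a$ on $B$. Then \eqref{S} holds for this $\mu$, with constant $C_{d,q,s}A$.
\end{proposition}

\begin{proof}
By \eqref{ptwise}, Lemma~\ref{lem:local} and \eqref{far}, every atom $a$ on $B$ satisfies
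\[
\|Ta\|_{L^{q,s}(\mu)}\le CA\Big(\int|\nabla a|\,W+\Lambda(B)\Big).
\]
Decompose $f$ by Proposition~\ref{prop:atoms} and put $H_\delta=\sum_i|\lambda_i||Ta_i|$. By \eqref{cost}, $\|H_\delta\|_{L^{q,s}(\mu)}\le CA\int|\nabla f|\,W$. Moreover,
\[
|Tf|\le H_\delta+A\,I_1(|\nabla e_\delta|).
\]
By \eqref{error} and dominated convergence, the last term tends to zero at every point as $\delta\to0$. Fatou's lemma along $\delta=1/n$ finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:char} and \ref{thm:kernel}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:char}}

\begin{proof}
The implication (2) $\Rightarrow$ (1) is trivial.

\emph{(3) $\Rightarrow$ (2).} It suffices to verify \eqref{far}. Let $a$ be an atom on a ball $B$ of radius $r$, let $g=\one_{\R^d\setminus2B}|Ta|$, and let $\tau_l=\tau_l(a,B)$. By \eqref{tail}, $\|(\tau_l)\|_{\ell^s}\le2Ar^{d-1}$.

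For $k\ge0$ put $t_k=\big(2^{(k+1)(d-1)}\Lambda(B)\big)^q$. Then $\mu(2^{k+1}B)\le t_k$ by \eqref{Lambda}. Outside $2^{k+1}B$ we have
\[
g\le\gamma_k:=\sum_{l>k}(2^lr)^{1-d}\tau_l.
\]
Hence $g^*(t)\le\gamma_k$ for $t\ge t_k$, and $g^*(t)\le\gamma_0$ for all $t>0$. The sequence $(t_k)$ is geometric, so
\begin{align*}
\|g\|_{L^{q,s}(\mu)}&\le C\big\|(t_k^{1/q}\gamma_k)_k\big\|_{\ell^s}\\
&\le C\Lambda(B)\,r^{1-d}\Big\|\Big(\sum_{l>k}2^{(k-l)(d-1)}\tau_l\Big)_k\Big\|_{\ell^s}\le CA\Lambda(B),
\end{align*}
by Young's convolution inequality on $\Z$.

\emph{(1) $\Rightarrow$ (3).} Let $A_1$ be the constant in \eqref{S}. Since $\Mq\delta_x(y)\le2^{d-1}|x-y|^{1-d}$, the choice $\mu=\delta_x$ gives \eqref{ptwise}.

Let $f\in C_c^\infty(B)$ and $r=r(B)$. Choose points $x_k\in R_k$ for $1\le k\le N$, and set
\[
\mu=\sum_{k=1}^Nt_k\delta_{x_k},\qquad t_k=(2^kr)^{q(d-1)}.
\]
If a ball of radius $\rho$ meets $B$ and contains $x_k$, then $2^kr<4\rho$. So every ball of radius $\rho$ that meets $B$ has measure at most $C\rho^{q(d-1)}$, that is, $\Mq\mu\le C$ on $B$.

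On the other hand, $(Tf)^*(t)\ge|Tf(x_k)|$ for $t_k/2<t<t_k$, and these intervals are disjoint. Therefore
\[
\big\|\big((2^kr)^{d-1}|Tf(x_k)|\big)_{k\le N}\big\|_{\ell^s}\le C\|Tf\|_{L^{q,s}(\mu)}\le CA_1\|\nabla f\|_{L^1}.
\]
Taking the supremum over the points $x_k$ and over $N$ gives \eqref{tail}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}

\begin{proof}
Fix $x$ and let $\vp_t(\theta)=f(x-t\theta)$. Then $|\nabla_\Sp\vp_t(\theta)|\le t|\nabla f(x-t\theta)|$, so
\begin{equation}\label{spheregrad}
\int_0^\infty\|\nabla_\Sp\vp_t\|_{L^1(\Sp)}\frac{\dd t}t\le I_1(|\nabla f|)(x).
\end{equation}
As in \cite{MP}, it follows that
\begin{equation}\label{Vptwise}
\V_\Omega f(x)\le\|\Omega\|_{\Wm}\,I_1(|\nabla f|)(x).
\end{equation}

\emph{Proof of (1).} By \eqref{Vptwise} and Theorem~\ref{thm:char}, it remains to check \eqref{tail}. The operator $\V_\Omega$ commutes with translations and dilations, so we may take $B=B(0,1)$. Let $f\in C_c^\infty(B)$ and $x\in R_k$. If $|x-t\theta|<1$, then
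\[
\big|t-|x|\big|<1,\qquad|\theta-x'|\le\frac{2|x-t\theta|}{|x|}<2^{1-k}.
\]
So $\vp_t=0$ unless $|t-|x||<1$, and $\vp_t$ is supported in $D(x',2^{1-k})$. By the definition of $\omega_{k-1}$ and \eqref{spheregrad},
\begin{align*}
\V_\Omega f(x)&\le\omega_{k-1}(\Omega)\int_{|x|-1}^{|x|+1}\Big(\|\nabla_\Sp\vp_t\|_{L^1}+2^{(1-k)(d-2)}\|f\|_{L^\infty}\Big)\frac{\dd t}t\\
&\le C\omega_{k-1}(\Omega)\,2^{-k(d-1)}\big(\|\nabla f\|_{L^1}+\|f\|_{L^\infty}\big).
\end{align*}
Thus $\tau_k(f,B)\le C\omega_{k-1}(\Omega)(\|\nabla f\|_{L^1}+\|f\|_{L^\infty})$, which gives \eqref{tail}.

\emph{Proof of (2).} By \eqref{omegam} and Lemma~\ref{lem:sphere}(1), every mean-zero $\Omega$ satisfies
\begin{equation}\label{A0}
A_0\le C\|(m_k(\Omega))_k\|_{\ell^s}.
\end{equation}
So sufficiency follows from part (1) and \eqref{dominate}.

Conversely, suppose that $\Omega\ge-H$ with $H\ge0$, and that one of the four operators satisfies $(\mathrm S_{q,s})$. By \eqref{dominate}, so does $T=T_\Omega$ or $T=M_\Omega$. Let $B=B(0,1)$, and fix $f\in C_c^\infty(B)$ with $0\le f\le1$ and $f=1$ on $\frac12B$. By Theorem~\ref{thm:char}, $(\tau_k(f,B))_k\in\ell^s$.

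Let $k\ge1$, $\xi\in\Sp$, $x=2^k\xi$ and $D=D(\xi,2^{-k-2})$. The function $f(x-\cdot)$ is supported in $\{2^{k-1}<|y|<2^{k+1}\}$. Write $\Omega=(\Omega+H)-H$, and in the case of $M_\Omega$ use the radius $2^{k+1}$. In both cases we get
\[
|Tf(x)|\ge c2^{-kd}\int(\Omega(y')+H)f(x-y)\dd y-CH2^{-kd}.
\]
We have $f(x-t\theta)=1$ whenever $|t-2^k|<\frac14$ and $\theta\in D$. So the integral is at least $c2^{k(d-1)}\int_D(\Omega+H)\dd\sigma$. Since $\Omega+H\ge|\Omega|-H$, it follows that
\[
2^{k(d-1)}|Tf(x)|\ge c2^{k(d-2)}\int_D|\Omega|\dd\sigma-CH2^{-k}.
\]
Taking the supremum over $\xi$ gives $m_{k+2}(\Omega)\le C\tau_k(f,B)+CH2^{-k}$. The terms $m_0,m_1,m_2$ are finite because $\Omega\in L^1$. Hence $(m_k(\Omega))_k\in\ell^s$.

\emph{Proof of (3).} Normalize so that $\|\Omega\|_{\Wm}+\|\Omega\|_{L^1}=1$. We verify \eqref{far} for $\dd\mu=w\dd x$ and $s=1$. Let $a$ be an atom on a ball $B$ of radius $r$, and put
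\[
B_k=2^{k+1}B,\qquad g_k=2^{k(d-1)}\one_{R_k}\V_\Omega a.
\]
By \eqref{Vptwise}, $g_k\le C$. For $x\in R_k$, only $t\in(2^{k-1}r,2^{k+2}r)$ contribute to $\V_\Omega a(x)$. So Fubini's theorem gives $\int_{R_k}\V_\Omega a\le C\|a\|_{L^1}\le Cr^d$, and hence $\fint_{B_k}g_k\le C2^{-k}$.

The weight satisfies a reverse H\"older inequality with some exponent $1+\eta>1$ \cite[Ch.~7]{Gra}. With $\ep=\eta/(1+\eta)$, H\"older's inequality gives
\[
\int g_k\,w\le C\Big(\fint_{B_k}g_k^{1/\ep}\Big)^{\ep}w(B_k)\le C2^{-k\ep}w(B_k).
\]
By \eqref{interp} and \eqref{Lambda},
\[
\|\one_{R_k}\V_\Omega a\|_{L^{q,1}(w)}\le C2^{-k(d-1)}2^{-k\ep/q}\,w(B_k)^{1/q}\le C2^{-k\ep/q}\Lambda(B).
\]
Summing in $k$ gives \eqref{far}, and Proposition~\ref{prop:reduce} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By \eqref{A0} and Lemma~\ref{lem:sphere}(2), $A_0\le C\|\Omega\|_{(d-1,s)}$. So \eqref{mainineq} follows from Theorem~\ref{thm:kernel}(1).

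For optimality, Lemma~\ref{lem:sphere}(2) shows that $(m_k(h^\sharp))_k\notin\ell^s$. Subtracting a constant changes $m_k$ by $O(2^{-k})$, so $(m_k(\Omega))_k\notin\ell^s$. Since $\Omega$ is bounded below, Theorem~\ref{thm:kernel}(2) gives the conclusion.
\end{proof}

\section{Operators with integrable kernels}\label{sec:L1}

We begin with a pointwise bound that holds for every kernel. For $0<\rho\le2$, let $\kappa(\rho)=\rho^{2-d}$ if $d\ge3$ and $\kappa(\rho)=\log(4/\rho)$ if $d=2$. For $\theta\in\Sp$ put
\[
K_\theta(y)=|y|^{1-d}\kappa(|y'-\theta|).
\]
These kernels are locally integrable, uniformly in $\theta$.

\begin{proposition}\label{prop:rough}
If $\Omega\in L^1(\Sp)$ has mean zero, then for all $f\in C_c^\infty(\R^d)$ and $x\in\R^d$,
\begin{equation}\label{roughptwise}
\V_\Omega f(x)\le C\int_\Sp|\Omega(\theta)|\,(K_\theta*|\nabla f|)(x)\dd\sigma(\theta).
\end{equation}
\end{proposition}

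\begin{proof}
With $\Phi(y)=y/(\sigma(\Sp)|y|^d)$ we have
\[
f(x-t\theta)=\int\Phi(y-t\theta)\cdot\nabla f(x-y)\dd y.
\]
Since $\Omega$ has mean zero, we may subtract $\one_{\{|y|>2t\}}\Phi(y)$ from the kernel without changing $\int\Omega(\theta)f(x-t\theta)\dd\sigma(\theta)$. By Tonelli's theorem, it is enough to show that
\[
\int_0^{|y|/2}|\Phi(y-t\theta)-\Phi(y)|\frac{\dd t}t+\int_{|y|/2}^\infty|\Phi(y-t\theta)|\frac{\dd t}t\le CK_\theta(y).
\]
By homogeneity we may take $|y|=1$. Let $\rho=|y-\theta|$. The first integral is at most $C\le C'\kappa(\rho)$, by the mean value theorem. Since $|y-t\theta|^2=(1-t)^2+t\rho^2$, the second is at most
\[
C\int_{1/2}^\infty(|1-t|+\rho)^{1-d}\,\frac{\dd t}t\le C\kappa(\rho).\qedhere
\]
\end{proof}

For $p>1$ we use the trace theorem of Adams \cite{Adams}. It states that if $1<p<d$, $d-p<\beta\le d$ and $q=\frac{\beta p}{d-p}$, then $\|I_1g\|_{L^q(\mu)}\le C[\mu]_\beta^{1/q}\|g\|_{L^p}$. For fixed $\beta$, the admissible $p$ form an open interval and $1/q$ is an affine function of $1/p$. So the Marcinkiewicz theorem for Lorentz spaces \cite[Ch.~4]{BS} improves this to
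\begin{equation}\label{adams}
\|I_1g\|_{L^{q,p}(\mu)}\le C[\mu]_\beta^{1/q}\|g\|_{L^p}.
\end{equation}
We will dominate $K_\theta$ by linear images of the Riesz kernel, in the spirit of the starlike decompositions of Chanillo, Watson and Wheeden \cite{CWW}.

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Normalize so that $[\mu]_\beta=\|\Omega\|_{L^1}=1$. The assumption $\beta>d-p$ means that $q>p$.

\emph{The case $p>1$.} By \eqref{roughptwise} and Minkowski's inequality, it suffices to prove that $\|K_\theta*g\|_{L^{q,p}(\mu)}\le C\|g\|_{L^p}$ for $g\ge0$, uniformly in $\theta$.

For $m\ge0$, let $L_m$ be the linear map that fixes $\theta$ and multiplies $\theta^\perp$ by $2^m$. Then $\det L_m=2^{m(d-1)}$. If $2^{-m}<|y'-\theta|\le2^{1-m}$, then $|L_my|\le3|y|$ and $\kappa(|y'-\theta|)\le C(m+1)2^{m(d-2)}$. So for a.e.\ $y$,
\[
K_\theta(y)\le C\sum_{m\ge0}(m+1)2^{m(d-2)}|L_my|^{1-d}.
\]
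A change of variables then gives, for every $x$,
\[
K_\theta*g(x)\le C\sum_{m\ge0}(m+1)2^{-m}\,I_1(g\circ L_m^{-1})(L_mx).
\]
Let $\mu_m$ be the image of $\mu$ under $L_m$. The preimage under $L_m$ of a ball of radius $\rho$ is covered by $C2^m$ balls of radius $2^{-m}\rho$. Hence $[\mu_m]_\beta\le C2^{m(1-\beta)}$. Also $\|g\circ L_m^{-1}\|_{L^p}=2^{m(d-1)/p}\|g\|_{L^p}$. Since $\beta/q=d/p-1$,
\[
-1+\frac{d-1}p+\frac{1-\beta}q=\frac1q-\frac1p<0.
\]
Applying \eqref{adams} to each $\mu_m$, we obtain
\[
\|K_\theta*g\|_{L^{q,p}(\mu)}\le C\sum_{m\ge0}(m+1)2^{m(\frac1q-\frac1p)}\|g\|_{L^p}\le C\|g\|_{L^p}.
\]

\emph{The case $p=1$.} Here $q=\beta/(d-1)>1$. We claim that every atom $a$ on a ball $B$ of radius $r$ satisfies
\begin{equation}\label{atomL1}
\|\V_\Omega a\|_{L^{q,1}(\mu)}\le Cr^{d-1}.
\end{equation}
Put $F_t(x)=\big|\int\Omega(\theta)a(x-t\theta)\dd\sigma(\theta)\big|$, so that $F_t\le1$ and $\V_\Omega a=\int_0^\infty F_t\,\frac{\dd t}t$.

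First let $t<r$. The local form of \eqref{subrep} \cite[Lemma~7.16]{GT} gives
\[
\Big|a(x-t\theta)-\fint_{B(x,2t)}a\Big|\le C\int_{|x-t\theta-y|<3t}\frac{|\nabla a(y)|}{|x-t\theta-y|^{d-1}}\dd y.
\]
Since $\beta>d-1$, we have $\int_{B(z,3t)}|x-z|^{1-d}\dd\mu(x)\le Ct^{\beta-d+1}$ for every $z$. Using the mean-zero condition and Tonelli's theorem, we find
\[
\|F_t\|_{L^1(\mu)}\le Ct^{\beta-d+1}\|\nabla a\|_{L^1}\le Ct^{\beta-d+1}r^{d-1}.
\]
So by \eqref{interp},
\[
\Big\|\int_0^rF_t\,\frac{\dd t}t\Big\|_{L^{q,1}(\mu)}\le C\int_0^r\big(t^{\beta-d+1}r^{d-1}\big)^{1/q}\,\frac{\dd t}t=Cr^{\beta/q}=Cr^{d-1}.
\]

For $t>r$ we treat each direction separately. A line meets $B$ in a segment of length at most $2r$. So for $k\ge0$,
\[
\int_{2^kr}^{2^{k+1}r}|a(x-t\theta)|\,\frac{\dd t}t\le2^{1-k}\one_{U_{k,\theta}}(x),
\]
where $U_{k,\theta}=\{z+t\theta:z\in B,\ 0\le t\le2^{k+1}r\}$. This tube is covered by $C2^k$ balls of radius $2r$, so $\mu(U_{k,\theta})\le C2^kr^\beta$. By Minkowski's inequality in $\theta$ and $k$,
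\[
\Big\|\int_r^\infty F_t\,\frac{\dd t}t\Big\|_{L^{q,1}(\mu)}\le C\sum_{k\ge0}2^{-k}(2^kr^\beta)^{1/q}\le Cr^{d-1}.
\]
This proves \eqref{atomL1}.

Now apply Proposition~\ref{prop:atoms} with $W\equiv1$. By \eqref{cost} and \eqref{atomL1}, the function $\sum_i|\lambda_i|\V_\Omega a_i$ has $L^{q,1}(\mu)$ norm at most $C\|\nabla f\|_{L^1}$. By \eqref{roughptwise}, \eqref{error} and dominated convergence, $\V_\Omega e_\delta\to0$ at every point as $\delta\to0$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L1}]
Take $\beta=d$ and $\dd\mu=\dd x$ in Theorem~\ref{thm:L1}, and use \eqref{dominate}. Each of the three operators satisfies $|Tf-Tg|\le|T(f-g)|$, so it extends by density.
\end{proof}

\begin{remark}
The right side of \eqref{roughptwise} is a constant times the convolution of $|\nabla f|$ with $|y|^{1-d}U(y')$, where $U(\xi)=\int_\Sp\kappa(|\xi-\theta|)|\Omega(\theta)|\dd\sigma(\theta)$. This has two further consequences.

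First, let $\Omega\in L^r(\Sp)$ with $1<r<d-1$, and let $\frac1p=\frac1{r'}+\frac1{d-1}$. The Hardy--Littlewood--Sobolev inequality on $\Sp$ gives $\|U\|_{L^{p'}}\le C\|\Omega\|_{L^r}$. H\"older's inequality on dyadic annuli then yields
\[
\V_\Omega f(x)\le C\|\Omega\|_{L^r}\sum_{j\in\Z}2^j\Big(\fint_{B(x,2^j)}|\nabla f|^p\Big)^{1/p}.
\]
The subcritical pointwise bounds in \cite{HMP2,CMM} use the larger exponent given by $\frac1p=\frac1{r'}+\frac1d$.

Second, the proof of \eqref{roughptwise} uses only a representation $f=\Phi*g$ with $\Phi$ smooth away from the origin and homogeneous of degree $1-d$. So $\nabla f$ may be replaced by $\mathcal A(D)f$ for any homogeneous first-order elliptic operator $\mathcal A(D)$ with constant coefficients, such as $\bar\partial$ in the plane. Since $(d-2)d'<d-1$, we have $\|U\|_{L^{d'}}\le C\|\Omega\|_{L^1}$, and hence $|y|^{1-d}U(y')\in L^{d',\infty}(\R^d)$. Therefore
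\[
\|\V_\Omega f\|_{L^{d',\infty}(\R^d)}\le C_{\mathcal A}\|\Omega\|_{L^1}\|\mathcal A(D)f\|_{L^1(\R^d)},
\]
which extends the inequality of \cite[Cor.~1.6]{MP} to all dimensions.
\end{remark}

\end{document}
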